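\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\ctn}{ctn}

\title[Homographic solutions: a short classification]{A short classification of the homographic solutions of the curved 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Diacu and P\'erez-Chavela, of the equal-mass Lagrangian and Eulerian homographic orbits on the sphere and in the hyperbolic plane. One half-angle identity reduces all four cases to the graph of an odd cubic. We determine the energies and angular momenta of every class, and correct the assertion that Lagrangian orbits cannot cross the equator.
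\end{abstract}

\maketitle

\section{Introduction}

The curved $3$-body problem describes three point masses that attract each other through the cotangent potential on a surface of constant curvature $\kappa\ne0$. Its two-body version goes back to Bolyai and Lobachevsky. Diacu, P\'erez-Chavela, and Santoprete \cite{DPS} treated any number of bodies and found Lagrangian and Eulerian relative equilibria. Diacu and P\'erez-Chavela \cite{DP} then let these configurations change size, and classified the resulting homographic orbits for equal masses. Their proof studies four phase portraits by means of seven lemmas, Descartes's rule of signs, a resultant, linearizations, and nullclines.

Later, Diacu \cite{D} and Tibboel \cite{T} studied polygonal homographic orbits, and Mart\'inez and Sim\'o \cite{MS} studied the spherical Lagrangian orbits and their stability. The work closest to ours is that of Stoica \cite{S}. She reduces the motion of a regular polygon on a surface of revolution to one degree of freedom, governed by an amended potential. She also proves a criterion for a pitchfork bifurcation at the equator and verifies it for three bodies on the sphere. Her examples do not include the hyperbolic plane, and her configurations exclude the Eulerian ones. Symmetric pulsating motions of two bodies on the sphere appear in \cite{BMK}. We claim no novelty for the amended potential, which is classical \cite{A}, or for the spherical Lagrangian phase portrait.

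After such a reduction one must still find the global shape of the potential $V$ for every angular momentum $c$. This is the root-counting problem to which the lemmas of \cite{DP} are devoted, and it is the step we remove. Let $|\kappa|=1$, and let $\tau$ be the circular or hyperbolic tangent of \emph{half the distance between two moving bodies}. Up to a factor of known sign, $V'$ equals $P-c^2$, where
$$P=\tfrac{2m}{3}(\tau+\kappa\tau^3)\qquad\text{or}\qquad P=\tfrac m4(5\tau+\kappa\tau^3)$$
for the Lagrangian and the Eulerian orbits of \cite{DP}, respectively. The whole classification, with its degenerate cases, can be read from these two cubics. We use no result of the papers cited above.

Section 2 contains the computation behind these formulas. We treat Lagrangian orbits in Sections 3--6, Eulerian orbits in Sections 7--9, and hyperbolic Eulerian orbits in Section 10. Theorems 1--8 correspond to the theorems with the same numbers in the arXiv version of \cite{DP}. One assertion of Theorem 2 there, that no Lagrangian orbit crosses the equator, is false. We give a counterexample and replace it with the exact condition for crossing.

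\section{Equations of motion}

Taking $|\kappa|^{-1/2}$ and $|\kappa|^{-3/4}$ as units of length and time, we may assume that $\kappa=\pm1$. For general $\kappa$, replace $c^2$ by $|\kappa|^{1/2}c^2$ and $h$ by $|\kappa|^{-1/2}h$ in the conditions below. We write $\sn,\csn,\tn,\ctn$ for $\sin,\cos,\tan,\cot$ if $\kappa=1$, and for their hyperbolic counterparts if $\kappa=-1$. The problem has the Lagrangian function
$$L=\frac12\sum_i m_i|\dot{\bf q}_i|^2+\sum_{i<j}m_im_j\ctn d_{ij},$$
where $d_{ij}$ is geodesic distance. Thus $m_j$ pulls $m_i$ along the shortest geodesic joining them, with acceleration $m_j/\sn^2d_{ij}$. The only singular configurations are those with a collision or an antipodal pair.

Write the points of the sphere, or of the upper sheet of the hyperboloid, as $(\sn s\cos\omega,\sn s\sin\omega,\csn s)$. Then $s$ is the distance from $N=(0,0,1)$, and the metric is $ds^2+\sn^2s\,d\omega^2$. A body off the $z$ axis obeys the equations
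\begin{align}
\ddot s_i&=\sn s_i\csn s_i\,\dot\omega_i^2+\sum_{j\ne i}m_j\,\partial_{s_i}\ctn d_{ij},\label{rad}\\
\frac{d}{dt}(\dot\omega_i\sn^2s_i)&=\sum_{j\ne i}m_j\,\partial_{\omega_i}\ctn d_{ij}.\label{ang}
\end{align}
Primes will denote derivatives with respect to $s$.

\begin{lemma}\label{half}
Consider a nonsingular pair of bodies with $s_i=s_j=s$ whose longitudes differ by a fixed angle $2\alpha\in(0,\pi]$. Let $d=d(s)$ be their distance and $\tau=\tn(d/2)$. Then
\begin{equation}\label{chord}
\sn(d/2)=\sin\alpha\,\sn s
\end{equation}
and
$$\partial_{s_i}\ctn d_{ij}=\frac12(\ctn d)'=-\frac{\csn s}{\sn^3s}\cdot\frac{\tau+\kappa\tau^3}{4\sin^2\alpha}.$$
\end{lemma}

\begin{proof}
Both sides of \eqref{chord} equal half the chord joining the bodies in the ambient space. The next equality holds because $d_{ij}$ is symmetric in $s_i$ and $s_j$. From \eqref{chord}, logarithmic differentiation and the double-angle formula give
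$$\frac{d'}2=\tau\ctn s,\qquad \sn^2d=\frac{4\sin^2\alpha\,\sn^2s}{1+\kappa\tau^2}.$$
Substitute these into $(\ctn d)'=-d'/\sn^2d$.
\end{proof}

We also recall how a system with one degree of freedom moves \cite{A}. Let $\ddot s=-V'(s)$, with $V$ smooth on an open interval $I$. The energy $h=\dot s^2/2+V(s)$ is conserved, and the constant solutions are the critical points of $V$.

\begin{lemma}\label{one}
Up to shifts and reversal of time, the nonconstant maximal solutions of energy $h$ correspond to the components of $\{V<h\}$. A solution traverses its component, and behaves as follows at an endpoint $e$.

(a) If $e\in I$ and $V'(e)\ne0$, it reaches $e$ in finite time and retraces its path symmetrically. With two such endpoints it is periodic.

(b) If $e\in I$ and $V'(e)=0$, then $(s,\dot s)\to(e,0)$ in infinite time.

(c) If $e$ is a finite end of $I$ at which $V\to-\infty$, it reaches $e$ in finite time.

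(d) If $e=\infty$ and $V$ has a finite limit there, then $s\to\infty$ in infinite time.
\end{lemma}

\begin{proof}
Inside a component, $\dot s=\pm\sqrt{2(h-V)}$ does not vanish, and the travel time is $\int ds/\sqrt{2(h-V)}$. This integral converges at $e$ in cases (a) and (c). It diverges in case (b), where $h-V=O((s-e)^2)$, and in case (d). If $\dot s(t_0)=0$, uniqueness gives $s(t_0+t)=s(t_0-t)$.
\end{proof}

So it suffices to know the \emph{profile} of $V$. We record it by listing, from left to right, the limit of $V$ at the left end of $I$, its values at all critical points, and its limit at the right end. Arrows show where $V$ rises and falls.

\section{Existence and uniqueness of Lagrangian solutions}

\begin{definition}
A solution is Lagrangian if its bodies always form an equilateral triangle in a plane $z={\rm const}$, where the height may depend on time. After relabeling, this means that
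\begin{equation}\label{lag}
s_i=s(t),\qquad \omega_i=\omega(t)+2\pi(i-1)/3,\qquad i=1,2,3.
\end{equation}
\end{definition}

Here $I=(0,\pi)$ for $\kappa=1$ and $I=(0,\infty)$ for $\kappa=-1$. For this and the later families, a solution is \emph{homothetic} if only $\omega$ is constant, a \emph{relative equilibrium} if only $s$ is constant, and an \emph{equilibrium} if both are. As in \cite{DP}, periodicity and convergence refer to the size and its rate of change, here $(s,\dot s)$.

\begin{theorem}\label{lagex}
For three masses equal to $m$, formula \eqref{lag} gives a solution if and only if, for some constant $c$,
\begin{equation}\label{red}
\dot\omega=\frac{c}{\sn^2s},\qquad \ddot s=-V'(s)=\frac{\csn s}{\sn^3s}\,(c^2-P).
\end{equation}
Here $d$ is the side of the triangle, $\tau=\tn(d/2)$, and
$$V=\frac{c^2}{2\sn^2s}-m\ctn d,\qquad P=\frac{2m}3(\tau+\kappa\tau^3).$$
Hence any initial values of $s\in I,\dot s,\omega,\dot\omega$ determine a unique maximal Lagrangian solution. It both rotates and changes size exactly when $c\ne0$ and, initially, $(\dot s,V'(s))\ne(0,0)$.
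\end{theorem}

\begin{proof}
The two terms on the right of \eqref{ang} cancel by symmetry, so \eqref{ang} says that $\dot\omega\sn^2s$ is constant. Lemma \ref{half}, with $\alpha=\pi/3$, then turns \eqref{rad} into the second equation of \eqref{red}. The rest follows from existence and uniqueness for \eqref{red}.
\end{proof}

Near a triple collision, \eqref{chord} gives $\ctn d\sim1/(\sqrt3\sn s)$. So $V$ tends there to $+\infty$ if $c\ne0$, and to $-\infty$ if $c=0$.

\section{Classification of Lagrangian solutions for $\kappa>0$}

On the equator, $s=\pi/2$ and $d=2\pi/3$. Put $h_*=V(\pi/2)=c^2/2+m/\sqrt3$.

\begin{theorem}\label{lagpos}
For $\kappa=1$, the equal-mass Lagrangian solutions form five nonempty classes:

(i) homothetic orbits, which begin or end in triple collision in finite time; these are the nonconstant solutions with $c=0$;

(ii) relative equilibria, on the equator for every $c\ne0$, and also on one parallel in each hemisphere if $0<c^2<8m/\sqrt3$;

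(iii) periodic orbits that rotate and change size; these are all the solutions with $c\ne0$ outside (ii) and (iv);

(iv) orbits that tend to the equator, with $\dot s\to0$, as $t\to\pm\infty$, and turn once at a maximal distance from it; these are the solutions of nonconstant size with $0<c^2<8m/\sqrt3$ and $h=h_*$;

(v) equilibria on the equator.

A solution crosses the equator if and only if $h>h_*$.
\end{theorem}

\begin{proof}
The potential is symmetric about $\pi/2$. On $(0,\pi/2]$, the variable $\tau$ increases from $0$ to $\sqrt3$, so $P$ increases from $0$ to $8m/\sqrt3$. By \eqref{red}, the profile of $V$ is
$$\begin{array}{ll}
-\infty\nearrow h_*\searrow-\infty,& c=0,\\[2pt]
+\infty\searrow V(s_0)\nearrow h_*\searrow V(\pi-s_0)\nearrow+\infty,\quad& 0<c^2<8m/\sqrt3,\\[2pt]
+\infty\searrow h_*\nearrow+\infty,& c^2\ge8m/\sqrt3,
\end{array}$$
where $s_0<\pi/2$ solves $P=c^2$. The critical points give (ii) and (v). Now apply Lemma \ref{one}. In the first profile, every component of $\{V<h\}$ has $0$ or $\pi$ as an endpoint, which gives (i). In the second profile with $h=h_*$, each of the two components has one endpoint of type (a) and the endpoint $\pi/2$ of type (b), which gives (iv). All remaining components have two endpoints of type (a), which gives (iii). Finally, a nonconstant solution passes through the critical point $\pi/2$ exactly when $h>h_*$, because $\{V<h\}$ is then an interval containing $\pi/2$.
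\end{proof}

These are the five classes of \cite[Theorem 2]{DP}. To see directly that crossings occur, place the triangle on the equator and give each body the velocity $(0,0,1)$. The configuration is nonsingular, the solution is Lagrangian, and $z$ changes sign. The coordinate $r=\sin s$ of \cite{DP} conceals this, since $\dot r=0$ on the equator whatever the value of $\dot s$.

\section{Classification of Lagrangian solutions for $\kappa<0$}

Now $\tau$ increases from $0$ to $1$ along $I$. The cubic $P=\frac{2m}3(\tau-\tau^3)$ rises from $0$ to
$$c_*^2=\frac{4m}{9\sqrt3},$$
attained at $\tau=1/\sqrt3$, and then falls back to $0$. For $0<c^2\le c_*^2$, let $s_1\le s_2$ be the solutions of $P=c^2$, which coincide only if $c^2=c_*^2$. Let $\bf s$ be the relative equilibrium of size $s_2$, and put $h_2=V(s_2)$.

\begin{theorem}\label{lagneg}
For $\kappa=-1$, the equal-mass Lagrangian solutions form eight nonempty classes, of which (ii)--(vii) require $0<c^2\le c_*^2$:

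(i) homothetic orbits, which begin or end in triple collision in finite time ($c=0$);

(ii) relative equilibria ($s\equiv s_1$ or $s\equiv s_2$);

(iii) periodic orbits of nonconstant size ($V(s_1)<h<h_2$, $s<s_2$);

(iv) orbits that leave $\bf s$ at time $-\infty$ and return to it at time $+\infty$ ($h=h_2$, $s<s_2$);

(v) orbits that go from infinity to $\bf s$ ($h=h_2$, $s>s_2$, $\dot s<0$);

(vi) orbits that go from $\bf s$ to infinity ($h=h_2$, $s>s_2$, $\dot s>0$);

(vii) orbits that arrive from infinity and return symmetrically without shrinking to the size of $\bf s$ ($-m<h<h_2$, $s>s_2$);

(viii) orbits that arrive from infinity, shrink to a positive minimal size, and return symmetrically ($0<c^2\le c_*^2$ and $h>h_2$, or $c^2>c_*^2$); for fixed $c$, they pass arbitrarily near triple collision as $h\to\infty$.

The orbits in (ii)--(viii) exist for all time.
\end{theorem}

\begin{proof}
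Since $V\to-m$ at infinity, \eqref{red} gives the profiles
$$\begin{array}{ll}
-\infty\nearrow-m,& c=0,\\[2pt]
+\infty\searrow V(s_1)\nearrow h_2\searrow-m,\quad& 0<c^2\le c_*^2,\\[2pt]
+\infty\searrow-m,& c^2>c_*^2.
\end{array}$$
For $c^2=c_*^2$, the rising part shrinks to a point. We apply Lemma \ref{one}. The first profile gives (i). In the second, the critical points give (ii), and there are three ranges of energy.

If $h<h_2$, then $\{V<h\}$ consists of a bounded interval around $s_1$, present when $h>V(s_1)$, and a half-line beyond $s_2$, present when $h>-m$. Their finite endpoints have type (a), so we obtain (iii) and (vii).

If $h=h_2$, the components are $(s_2,\infty)$ and, when $s_1<s_2$, an interval $(e,s_2)$ with $e$ of type (a). Since $s_2$ has type (b), the former gives (v) and (vi), and the latter gives (iv).

If $h>h_2$, the only component is a half-line $(e,\infty)$ with $e$ of type (a). The same holds in the third profile for every possible energy, that is, for $h>-m$. As $V(e)=h$, we have $e\to0$ when $h\to\infty$. This gives (viii).
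\end{proof}

\section{Equality of the masses in Lagrangian solutions}

\begin{theorem}
Positive masses $m_1,m_2,m_3$ admit a Lagrangian solution exactly when they are equal.
\end{theorem}

\begin{proof}
Theorem \ref{lagex} gives sufficiency. Conversely, take a solution of the form \eqref{lag}, with indices modulo $3$. By symmetry, $\partial_{\omega_i}\ctn d_{i,i\pm1}=\pm\lambda$ with $\lambda$ independent of $i$. Moreover $\lambda\ne0$, since \eqref{chord} gives $\partial d/\partial\alpha>0$ at $\alpha=\pi/3$. Equation \eqref{ang} reads
$$\frac d{dt}(\dot\omega\sn^2s)=\lambda\,(m_{i+1}-m_{i-1}),\qquad i=1,2,3.$$
The three differences are therefore equal. Their sum is zero, so they all vanish.
\end{proof}

\section{Existence and uniqueness of Eulerian solutions}

We adopt the convention of \cite[Section 7]{DP} for equal masses.

\begin{definition}
An equal-mass solution is Eulerian if one body rests at $N$ and the other two have coordinates $(s(t),\omega(t))$ and $(s(t),\omega(t)+\pi)$.
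\end{definition}

For $\kappa=-1$ we have $I=(0,\infty)$. For $\kappa=1$ the moving bodies are antipodal at $s=\pi/2$, so $I$ is either $(0,\pi/2)$ or $(\pi/2,\pi)$. Only the northern interval is analyzed in \cite{DP}, but we treat both. Put $\epsilon=-1$ in the southern case and $\epsilon=1$ in the other two. The distance $d$ between the moving bodies is $2\pi-2s$ or $2s$ accordingly, so $\tau=\tn(d/2)=\epsilon\tn s$.

\begin{theorem}\label{eulex}
The conclusions of Theorem \ref{lagex} hold for Eulerian solutions, with
\begin{equation}\label{eul}
V=\frac{c^2}{2\sn^2s}+\frac m4\Big(\kappa\tau-\frac{1+4\epsilon}{\tau}\Big),\qquad
P=\frac m4\big((1+4\epsilon)\tau+\kappa\tau^3\big).
\end{equation}
\end{theorem}

\begin{proof}
The forces on the body at $N$ cancel. Those on the other bodies act along meridians, so \eqref{ang} says that $\dot\omega\sn^2s$ is a constant $c$. By Lemma \ref{half} with $\alpha=\pi/2$, the sum in \eqref{rad} is
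$$\Big(m\ctn s+\frac m2\ctn d\Big)'=-\frac{\csn s}{\sn^3s}\Big(m\tn s+\frac m4(\tau+\kappa\tau^3)\Big).$$
Substituting $\tn s=\epsilon\tau$ and $\ctn d=(1-\kappa\tau^2)/(2\tau)$ gives \eqref{red} with \eqref{eul}.
\end{proof}

As $s\to0$, we again have $V\to+\infty$ if $c\ne0$ and $V\to-\infty$ if $c=0$.

\section{Classification of Eulerian solutions for $\kappa>0$}

\begin{theorem}
For $\kappa=1$, no Eulerian solution reaches the equator. Those in the northern hemisphere form three nonempty classes:

(i) homothetic orbits, which begin and end in triple collision in finite time ($c=0$);

(ii) relative equilibria, of exactly one size for each $c\ne0$;

(iii) periodic orbits of nonconstant size (all other solutions with $c\ne0$).

If the moving bodies lie in the southern hemisphere, then each $c$ admits exactly one constant size, and all other solutions are periodic. The constant size gives a relative equilibrium if $c\ne0$, and the equilibrium $s=2\pi/3$ if $c=0$.
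\end{theorem}

\begin{proof}
As $s\to\pi/2$ from either side, $\tau\to\infty$ and $V\to+\infty$. Since $V\le h$, each solution stays away from the equator.

In the north, $P=\frac m4(5\tau+\tau^3)$ increases from $0$ to $\infty$. The profile of $V$ is therefore $-\infty\nearrow+\infty$ for $c=0$, and $+\infty\searrow V(s_0)\nearrow+\infty$ for $c\ne0$, where $s_0$ solves $P=c^2$. Lemma \ref{one} gives (i)--(iii).

In the south, $P=\frac m4\tau(\tau^2-3)$ is negative for $\tau<\sqrt3$ and increases from $0$ to $\infty$ for $\tau\ge\sqrt3$. So $V$ has exactly one critical point $s_0$, equal to $2\pi/3$ if $c=0$. By \eqref{eul}, $V\to+\infty$ also as $s\to\pi$. The profile is $+\infty\searrow V(s_0)\nearrow+\infty$ for every $c$, and Lemma \ref{one} applies again.
\end{proof}

\section{Classification of Eulerian solutions for $\kappa<0$}

\begin{theorem}
For $\kappa=-1$, the Eulerian solutions form four nonempty classes:

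(i) homothetic orbits, which begin or end in triple collision in finite time ($c=0$);

(ii) relative equilibria, of exactly one size $s_0$ for each $c$ with $0<c^2<m$;

(iii) periodic orbits of nonconstant size ($0<c^2<m$, $V(s_0)<h<-3m/2$);

(iv) orbits that arrive from infinity at time $-\infty$, shrink to a positive minimal size, and return to infinity at time $+\infty$ (all other solutions with $c\ne0$).
\end{theorem}

\begin{proof}
As $\tau$ increases from $0$ to $1$, the cubic $P=\frac m4(5\tau-\tau^3)$ increases from $0$ to $m$, and $V\to-3m/2$. The profiles are
$$\begin{array}{ll}
-\infty\nearrow-3m/2,& c=0,\\[2pt]
+\infty\searrow V(s_0)\nearrow-3m/2,\quad& 0<c^2<m,\\[2pt]
+\infty\searrow-3m/2,& c^2\ge m.
\end{array}$$
By Lemma \ref{one}, the first gives (i), and the second gives (ii) and (iii) when $h<-3m/2$. Every other nonempty set $\{V<h\}$ is a half-line with endpoints of types (a) and (d), which gives (iv).
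\end{proof}

\section{Hyperbolic Eulerian solutions}

The classification is complete, and we turn to the remaining results of \cite{DP}. Let $\kappa=-1$, and now write points as $(\sinh s,\cosh s\sinh\omega,\cosh s\cosh\omega)$ with $s,\omega\in\mathbb R$. The metric is $ds^2+\cosh^2s\,d\omega^2$. The curves $\omega={\rm const}$ are geodesics, and shifts of $\omega$ are hyperbolic rotations.

\begin{definition}
An equal-mass solution is hyperbolic Eulerian if its bodies have coordinates $(0,\omega(t))$ and $(\pm s(t),\omega(t))$, with $s>0$.
\end{definition}

\begin{theorem}\label{hyp}
A hyperbolic Eulerian solution is either homothetic or a relative equilibrium. Relative equilibria of every size exist.
\end{theorem}

\begin{proof}
All forces act along the common geodesic, and those on the middle body cancel. The equations of motion are therefore
$$\ddot\omega=0,\qquad \frac d{dt}(\dot\omega\cosh^2s)=0,$$
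$$\ddot s=\dot\omega^2\sinh s\cosh s-\frac m{\sinh^2s}-\frac m{\sinh^22s}.$$
By the first two, either $\dot\omega\equiv0$ or $s$ is constant. For each constant $s>0$, the third holds for exactly one value of $\dot\omega^2$, which is positive.
\end{proof}

In \cite{DP} these relative equilibria are called unstable on the basis of Theorem \ref{hyp}. Instability in Lyapunov's sense needs a separate proof. We use Kelvin's odd-index argument, which was applied to two bodies in \cite{GMPR}. See also \cite{PS} for the stability of Eulerian relative equilibria.

\begin{theorem}
Every equal-mass hyperbolic Eulerian relative equilibrium is Lyapunov unstable, even modulo hyperbolic rotations.
\end{theorem}

\begin{proof}
By reflection symmetry, the motions with bodies at $(0,\omega)$ and $(\pm s,\omega+\phi)$ form an invariant subsystem. Put $C=\cosh^2s$, and define $\delta>0$ by $\cosh\delta=\cosh s\cosh\phi$. Then
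$$L/m=\dot s^2+\tfrac12\dot\omega^2+C(\dot\omega+\dot\phi)^2+U,\qquad U=m(2\coth\delta+\coth2s).$$
Fixing the momentum $\mu$ conjugate to $\omega$ gives the Routhian
$$\dot s^2+\frac{C}{1+2C}(\dot\phi^2+2\mu\dot\phi)-W,\qquad W=\frac{\mu^2}{2(1+2C)}-U.$$
The relative equilibrium is a critical point of $W$ with $\phi=0$. There $W_{s\phi}=0$ and $W_{\phi\phi}=2m\cosh s/\sinh^3s>0$. Moreover,
$$W_s(s,0)=\frac{\sinh2s}{(1+2C)^2}\left[\frac{m(4+C^{-1})(2+C^{-1})^2}{4(1-C^{-1})^{3/2}}-\mu^2\right].$$
The bracket has negative derivative in $s$, so $W_{ss}<0$ at the critical point. The Hessian $K$ of $W$ thus has $\det K<0$.

The linearized equations have the form $M\ddot\xi+G\dot\xi+K\xi=0$ with $M$ positive definite. The polynomial $\det(\lambda^2M+\lambda G+K)$ is negative at $\lambda=0$ and positive for large $\lambda$. So the linearization has a positive eigenvalue, which implies instability.
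\end{proof}

\end{document}
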